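# Strongly reduced components by a single dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerulli Irelli, Labardini-Fragoso and Schröer proved that the strongly reduced components of a basic algebra $\Lambda$ are determined by their $g$-vectors, and that every integer vector occurs exactly when $\overline\Lambda$ is finite-dimensional. Their proof rests on Plamondon's theorem for finite-dimensional algebras. We prove both results at once by computing the dimension of one variety in two ways. The proof works in any characteristic and identifies the vectors that occur for every $\Lambda$. We also give short proofs of their decomposition and sign-coherence theorems.

## 1. The theorem and its earlier proofs

### Definitions

Let $k$ be an algebraically closed field and $Q$ a finite quiver with vertices $1,\dots,n$. Let $\widehat{kQ}$ be the completed path algebra and $\mathfrak m$ its arrow ideal. For any ideal $I\subseteq\mathfrak m^2$ put
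$$
\Lambda=\widehat{kQ}/I,\qquad 
\Lambda_p=\widehat{kQ}/(I+\mathfrak m^p),\qquad 
\overline\Lambda=\widehat{kQ}\Big/\bigcap_p(I+\mathfrak m^p).
$$

Modules are finite-dimensional left modules, and $S_1,\dots,S_n$ are the simple ones. We write $\hom$ and $\operatorname{ext}$ for the dimensions of $\operatorname{Hom}_\Lambda$ and $\operatorname{Ext}^1_\Lambda$. Vectors are compared coordinatewise, $a\cdot b=\sum a_ib_i$, and $|d|=\sum d_i$.

Let $R_d$ be the variety of $\Lambda$-modules with dimension vector $d$. The group $G_d=\prod\mathrm{GL}_{d_i}(k)$ has dimension $d\cdot d$. Its orbits $\mathcal O(M)$ in $R_d$ are the isomorphism classes, and
$$\dim\mathcal O(M)=d\cdot d-\hom(M,M).$$

A *decorated module* is a pair $(M,v)$ with $v\in\mathbb N^n$. As in [CLS], define
$$
g_i(M)=\operatorname{ext}(S_i,M)-\hom(S_i,M),\qquad g(M,v)=g(M)+v,
$$
$$
E\big((L,u),(M,v)\big)=\hom(L,M)+\underline{\dim}\,L\cdot g(M,v).
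$$

A *decorated component* is a pair $\mathcal Z=(Z,v)$, where $Z$ is an irreducible component of some $R_d$ and $v\in\mathbb N^n$. Let $g(Z)$, $g(\mathcal Z)$ and $E(\mathcal Z)$ be the values of $g(M)$, $g(M,v)$ and $E((M,v),(M,v))$ at a general $M\in Z$. Let $E(\mathcal Z,\mathcal Z')$ be the value of $E$ at a general point of $Z\times Z'$. Put
$$
c(\mathcal Z)=\min_{M\in Z}\big(\dim Z-\dim\mathcal O(M)\big),\qquad 
e(\mathcal Z)=\min_{M\in Z}\operatorname{ext}(M,M).
$$
The component $\mathcal Z$ is *strongly reduced* if $c(\mathcal Z)=e(\mathcal Z)=E(\mathcal Z)$.

**Theorem 1.**

1. *The map $\mathcal Z\mapsto g(\mathcal Z)$ from strongly reduced decorated components to $\mathbb Z^n$ is injective. Its image is the set of $g$-vectors of all decorated modules.*
2. *This map is surjective if and only if $\overline\Lambda$ is finite-dimensional.*

### Previous work

For $k=\mathbb C$, and without the description of the image, this is the main theorem of Cerulli Irelli, Labardini-Fragoso and Schröer [CLS, Theorem 1.2]. Strongly reduced components were introduced by Geiß, Leclerc and Schröer [GLS].

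The proof in [CLS] uses truncation and Auslander–Reiten theory to reduce to Plamondon's theorem [P, Theorem 1.2]. Plamondon obtains the components from general projective presentations. He constructs cokernel morphisms on explicit charts and compares codimensions of orbits of presentations and of modules.

The simplest previous route that I know is due to Derksen and Fei [DF, §2], [F, §3.2]. Bobiński and Schröer outline a proof following their approach in [BS, §5]. In [DF] and [F], an incidence variety joins presentations to modules, and the argument uses the following:

- One projection is open, by a tangent space calculation, and the other is a principal bundle.
- Orbits of presentations correspond to orbits of modules.
- The two Rosenlicht quotients are birational, and their dimension is computed by identifying $E$ with the dimension of a normal space to an orbit of presentations.
- Common summands can be cancelled from a general presentation [IOTW].

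### What is new

We show that **only the dimension of the incidence variety is needed**. All four steps above disappear. There is no group action on presentations, no Auslander–Reiten theory, and no separate finite-dimensional case. One formula gives both existence and uniqueness, and part 2 follows from a one-line inequality. The description of the image for arbitrary $\Lambda$ is a by-product that I have not found stated elsewhere.

The incidence variety is the dual of the one in [DF], and truncation is taken from [CLS]. Dehy and Keller [DK] obtained uniqueness in the rigid case by intersecting two dense sets of presentations. Our count is a geometric analogue of Friedman and Washington's count of matrices with a given cokernel [FW]. A related count for a fixed module is used for another purpose in [MP, Lemma 2.2].

### Standard facts

Besides elementary module theory, we use three facts. Varieties may be reducible.

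**(F1) Fibre dimension.** Let $\phi:X\to Y$ be a morphism of varieties and $T\subseteq X$ a nonempty constructible set. Then $\phi(T)$ is constructible. If all nonempty fibres of $\phi|_T$ have dimension $r$, then $\dim T=\dim\phi(T)+r$. (Apply [Mu, I.8] to irreducible locally closed pieces of $T$.)

**(F2) Semicontinuity.** The dimension of the kernel of a matrix is upper semicontinuous. In particular, so is $\hom$ on $R_d\times R_{d'}$.

**(F3) Voigt's inequality** [G, §1.1]. If $Z\subseteq R_d$ is closed and irreducible and $M\in Z$, then $\dim Z-\dim\mathcal O(M)\le\operatorname{ext}(M,M)$.

For Theorem 1, (F3) serves only to show that the middle term in the definition $c=e=E$ is redundant.

## 2. Two exact sequences

A module of dimension at most $p$ is killed by $\mathfrak m^p$. Given $m\ge1$, put $A=\Lambda_{2m}$, a finite-dimensional algebra. Modules of dimension at most $m$, and all extensions between two of them, are $A$-modules. Their varieties, $\hom$, $\operatorname{ext}$ and $g$ can therefore be computed over $A$.

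For $a\in\mathbb N^n$ let $J^a$ be the injective $A$-module with socle $\bigoplus S_i^{a_i}$. For every $A$-module $C$,
$$
\hom(C,J^a)=\underline{\dim}\,C\cdot a, \tag{1}
$$
and $C$ embeds in $J^a$ if and only if $\hom(S_i,C)\le a_i$ for all $i$.

**Lemma 2.**

(a) *Each $g_i$ is upper semicontinuous on $R_d$.*

(b) *Let $M\subseteq J^a$ with $\dim M\le m$. Then $J^a/M$ embeds in $J^b$ if and only if $g(M)\le b-a$.*

(c) *For all $\Lambda$-modules $L$ and $M$,*
$$\operatorname{ext}(L,M)\le\hom(L,M)+\underline{\dim}\,L\cdot g(M).$$

These facts are known; for (a), see [GLFS, Corollary 1.3]. Here are direct proofs.

*Proof.* In (a) and (c), choose $m$ at least as large as the dimensions of the given modules.

Applying $\operatorname{Hom}_A(-,M)$ to $0\to\operatorname{rad}Ae_i\to Ae_i\to S_i\to0$ gives
$$g_i(M)=\hom(\operatorname{rad}Ae_i,M)-d_i$$
for $M\in R_d$. So (a) follows from (F2).

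Applying $\operatorname{Hom}_A(L,-)$ to an exact sequence $0\to M\to J^a\to C\to0$ gives
$$
\hom(L,C)=\underline{\dim}\,L\cdot a+\operatorname{ext}(L,M)-\hom(L,M). \tag{2}
$$
For $L=S_i$ this reads $\hom(S_i,C)=a_i+g_i(M)$, which proves (b). In particular, $C$ embeds in $J^{a+g(M)}$. By (1), the left side of (2) is at most $\underline{\dim}\,L\cdot(a+g(M))$. This proves (c). ∎

By (F3) and (c), we always have $c(\mathcal Z)\le e(\mathcal Z)\le E(\mathcal Z)$. In the difference $E-c$, the term $\hom(M,M)$ cancels:
$$
\delta(\mathcal Z):=E(\mathcal Z)-c(\mathcal Z)=d\cdot\big(d+g(\mathcal Z)\big)-\dim Z\ \ge 0. \tag{3}
$$
Thus a decorated component $\mathcal Z$ is strongly reduced if and only if $\delta(\mathcal Z)=0$.

## 3. The dimension count

Fix $\gamma\in\mathbb Z^n$ and $m\ge1$, and keep $A=\Lambda_{2m}$. Choose any $a,b\in\mathbb N^n$ with $b-a=\gamma$ and all $a_i\ge m$. Then every module of dimension at most $m$ embeds in $J^a$. Put
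$$
H=\operatorname{Hom}_A(J^a,J^b),\qquad R_d^\gamma=\{M\in R_d: g(M)\le\gamma\}.
$$
By Lemma 2(a), $R_d^\gamma$ is open in $R_d$. For $U\subseteq R_d^\gamma$ let
$$H(U)=\{f\in H:\ \ker f\text{ is isomorphic to a module in }U\}.$$

**Lemma 3.** *Let $|d|\le m$, and let $U$ be a nonempty closed $G_d$-stable subset of $R_d^\gamma$. Then $H(U)$ is nonempty and constructible, and*
$$
\dim H-\dim H(U)=d\cdot(d+\gamma)-\dim U. \tag{4}
$$

*Proof.* Let $X$ be the set of triples $(M,j,f)$, with $M\in U$ and $f\in H$, such that
$$0\to M\xrightarrow{\ j\ }J^a\xrightarrow{\ f\ }J^b$$
is an exact sequence of modules. The conditions that $j$ is a homomorphism and $fj=0$ are closed. The remaining conditions, that $j$ is injective and $\dim\ker f\le|d|$, are open. So $X$ is a variety. We compute its dimension in two ways.

*Choose $M$, then $j$, then $f$.* Given $M\in U$, the embeddings $j$ form a nonempty open subset of $\operatorname{Hom}(M,J^a)$. By (1), this space has dimension $d\cdot a$.

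Given $(M,j)$, choosing $f$ means choosing an embedding of $J^a/jM$ in $J^b$. By Lemma 2(b), these form a nonempty open subset of $\operatorname{Hom}(J^a/jM,J^b)$. By (1), this space has dimension $\dim H-d\cdot b$. Hence $X$ is nonempty, and two applications of (F1) give
$$\dim X=\dim U+d\cdot a+\dim H-d\cdot b.$$

*Choose $f$ first.* The image of $X$ in $H$ is $H(U)$, which is therefore nonempty and constructible. Given $f\in H(U)$, we may take for $j$ any tuple of linear isomorphisms $k^{d_i}\to(\ker f)_i$. This determines $M$ by transport of structure, and $M\in U$ because $U$ is $G_d$-stable. So the fibre over $f$ is a copy of $G_d$, and
$$\dim X=\dim H(U)+d\cdot d.$$

Comparing the two expressions gives (4). ∎

## 4. Proof of Theorem 1

**Part 1.** The $g$-vector of a decorated component is by definition that of a decorated module. Conversely, let $\gamma=g(M_0,v_0)$. It suffices to show that, for each $m>\dim M_0$, exactly one strongly reduced component has $g$-vector $\gamma$ and $|d|\le m$. We use the notation of Section 3.

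Let $\mathcal U$ be the finite set of irreducible components of the varieties $R_d^\gamma$ with $|d|\le m$. It is nonempty because $g(M_0)\le\gamma$. Its members are $G_d$-stable because $G_d$ is connected. Since $R_d^\gamma$ is open in $R_d$, the map
$$U\longmapsto\big(\overline U,\ \gamma-g(\overline U)\big)$$
is a bijection from $\mathcal U$ to the set of decorated components with $g$-vector $\gamma$ and $|d|\le m$.

By (3) and (4), the value of $\delta$ on this component is the codimension of $H(U)$ in $H$. So we must show that **$H(U)$ is dense in $H$ for exactly one $U\in\mathcal U$.**

*Existence.* By Lemma 2(b), every $f\in H$ with $\dim\ker f\le m$ satisfies $g(\ker f)\le\gamma$. Hence
$$\bigcup_{U\in\mathcal U}H(U)=\{f\in H:\dim\ker f\le m\}.$$
This is a nonempty open subset of the vector space $H$. As the union is finite, some $H(U)$ is dense.

*Uniqueness.* Suppose that $H(U)$ and $H(U')$ are dense. They are constructible, so their intersection is dense. Thus $U$ and $U'$ lie in the same $R_d^\gamma$, and $H(U\cap U')=H(U)\cap H(U')$ is dense. By (4), the sets $U$, $U'$ and $U\cap U'$ all have dimension $d\cdot(d+\gamma)$. Since $U$ and $U'$ are irreducible and closed in $R_d^\gamma$, they are equal.

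**Part 2.** The ideals $I+\mathfrak m^p$ form a descending chain and have finite codimension. So $\overline\Lambda$ is finite-dimensional exactly when the numbers $\dim\Lambda_p$ are bounded, and then $\overline\Lambda=\Lambda_p$ for all large $p$.

If this holds, then $A=\overline\Lambda$ for all large $m$, so all $g$-vectors can be computed over this one algebra. The decorated module $(J^a,b)$ has $g$-vector $b-a$. Every vector in $\mathbb Z^n$ has this form, so the map is surjective by part 1.

Conversely, if the map is surjective, some module $M$ has $g(M)\le(-1,\dots,-1)$. Lemma 2(c), applied to the cyclic module $L=\Lambda_p$, gives
$$\dim\Lambda_p\le\hom(\Lambda_p,M)\le\dim M\qquad\text{for all }p.$$
Hence $\overline\Lambda$ is finite-dimensional. ∎

## 5. Direct sums and sign-coherence

The other two theorems stated in the introduction of [CLS] also follow from Section 2.

Let $\mathcal Z_r=(Z_r,v_r)$, $1\le r\le t$, be decorated components. Let $d$ be the sum of the dimension vectors of the $Z_r$, and let $Z\subseteq R_d$ be the closure of the image of
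$$G_d\times\prod_r Z_r\to R_d,\qquad (h,M_1,\dots,M_t)\mapsto h\cdot(M_1\oplus\dots\oplus M_t).$$
The set $Z$ is irreducible and $G_d$-stable. Put $\mathcal Z=(Z,v)$, where $v=\sum v_r$.

**Theorem 4** ([CLS, Theorems 1.3 and 1.4]). *The pair $\mathcal Z$ is a strongly reduced component if and only if each $\mathcal Z_r$ is strongly reduced and $E(\mathcal Z_r,\mathcal Z_s)=0$ for all $r\ne s$. In that case the vectors $g(\mathcal Z_r)$ are sign-coherent: no coordinate is negative in one and positive in another.*

As in [CLS], we use the additivity of $c$. However, we do not need the Crawley-Boevey–Schröer theorem [CBS] to see that $Z$ is a component, or Plamondon's theorem for sign-coherence.

*Proof.* The definitions of $g,c,e,E$ and formula (3) apply to any closed irreducible $G_d$-stable set. If $Z$ is properly contained in a component $Z'$, then $\dim Z<\dim Z'$, and $g(Z)\ge g(Z')$ by Lemma 2(a). Hence $\delta(Z,v)>\delta(Z',v)\ge0$. Therefore $\delta(\mathcal Z)=0$ if and only if $\mathcal Z$ is a component and is strongly reduced.

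Let $W\subseteq\prod Z_r$ be the dense open set on which all $g_i(M_r)$ and all $\hom(M_r,M_s)$, including those with $r=s$, are minimal. Consider
$$T=\{(M_1,\dots,M_t,M)\in W\times Z:\ M\cong M_1\oplus\dots\oplus M_t\}.$$
This set is constructible, being an image of $G_d\times W$, and its image in $Z$ is dense. The numbers $o=\dim\mathcal O(M)$ and $o_r=\dim\mathcal O(M_r)$ are constant on $T$.

The fibres of $T\to W$ have dimension $o$. By the Krull–Schmidt theorem, each nonempty fibre of $T\to Z$ is a finite union of products $\prod\mathcal O(M_r)$, so it has dimension $\sum o_r$. By (F1),
$$\sum_r\dim Z_r+o=\dim Z+\sum_r o_r.$$
This says that $c(\mathcal Z)=\sum c(\mathcal Z_r)$. Since $E$ is additive in each argument, we get
$$
\delta(\mathcal Z)=\sum_r\delta(\mathcal Z_r)+\sum_{r\ne s}E(\mathcal Z_r,\mathcal Z_s).
$$
All terms on the right are nonnegative, by (3) and Lemma 2(c). This proves the equivalence.

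Now assume that the equivalent conditions hold and that $g_i(\mathcal Z_r)<0$. Choose a point of $W$. By the definition of $g_i$, the module $M_r$ contains a copy of $S_i$. Put $L=M_r/S_i$. For $s\ne r$, Lemma 2(c) gives
$$
\begin{aligned}
0&=\hom(M_r,M_s)+\underline{\dim}\,M_r\cdot g(\mathcal Z_s)\\
&\ge\hom(L,M_s)+\underline{\dim}\,L\cdot g(\mathcal Z_s)+g_i(\mathcal Z_s)\ \ge\ g_i(\mathcal Z_s).
\end{aligned}
$$
This proves sign-coherence. ∎
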